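\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}

\theoremstyle{remark}
\newtheorem{remarks}[subsection]{Remarks}

\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\ff{\varphi}
\def\ii{{\bf i}}
\def\kk{{\bf k}}

\begin{document}

\title[Moments of order invariant processes]
{On the moments of order invariant quantum L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of K\"ostler and Speicher that
the moments of an order invariant quantum L\'evy process are
polynomials in time. It rests on the fact that a polynomial is
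determined by its values at the positive integers. The same argument
identifies the coefficients as limits of rescaled mixed moments.
\end{abstract}

\maketitle

\section{Introduction}

The moments of a classical L\'evy process, when they exist, depend
polynomially on time. For non-commutative processes, independence in
the sense of a mere factorization rule leaves most mixed moments
undetermined, and this polynomial behaviour can fail. K\"ostler and
Speicher showed that it is restored by order invariance, which allows
one to move increments along the time axis as long as they do not pass
each other. This result \cite[Theorem 4.10]{KS} is our subject. (The
isomorphism problem treated in Section 3 of their paper is independent
of it and will not be considered.)

The proof in \cite{KS}, which is the only one known to us, is
asymptotic. A limit theorem in the spirit of \cite{SpW} expresses the
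moments through limits of rescaled mixed moments of small increments.
A downward induction over order patterns, started with the help of
independence, shows that these limits exist. A further argument
determines how they scale with time.

We use an exact identity instead. Along any grid $h,2h,3h,\dots$ a
moment is a linear combination of binomial coefficients, and so agrees
with a polynomial. Refining the grid cannot change this polynomial,
because the two grids have infinitely many points in common. This
proves the theorem as it is stated in \cite{KS}; see Proposition
\ref{prop:moments}. The same observation applies to mixed moments, and
the existence and the scaling of the limits can then be read off from
one coefficient of a polynomial. The induction and the scaling
argument disappear, and independence is not needed.

The counting on a single grid is known from the theory of cumulants.
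Hasebe and Saigo \cite{HS} define cumulants from the polynomial
dependence on $N$ of the moments of a sum of $N$ independent copies.
Closest to our situation is the work of Hasebe and Lehner
\cite[Section 4]{HL}, who prove such a polynomial dependence for the
mixed moments of spreadable (that is, order invariant) sequences; see
also \cite{LNT}. Our identities \eqref{eq:grid} and \eqref{eq:blocks}
are instances of their expansions, and we derive both from scratch.
What we add is the comparison of different grids, which shows that for
a flow these polynomials give the actual moments at all real times.

\section{Basic Definitions}

We recall the setting of \cite{KS} and fix our notation for mixed
moments.

\begin{notation}
We put $\NN=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Let $\cI$ consist
of the bounded non-empty intervals $[s,t)\subset\RR$, and write $I<J$
if $I$ lies entirely to the left of $J$. For a von Neumann algebra
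$\cA$ with a faithful normal tracial state $\ff$, let
$L^{\infty-}(\cA)$ be the algebra $\bigcap_{1\leq p<\infty}L^p(\cA)$.
\end{notation}

\begin{definition}
1) A \emph{continuous Bernoulli system} is such a pair $(\cA,\ff)$,
with separable predual, together with von Neumann subalgebras
$(\cA_I)_{I\in\cI}$ which increase with $I$, generate $\cA$, and are
\emph{independent}: $\ff(ab)=\ff(a)\ff(b)$ for $a\in\cA_I$,
$b\in\cA_J$ and $I\cap J=\emptyset$.

2) A \emph{flow} is a family of elements $B_I\in L^{\infty-}(\cA_I)$,
$I\in\cI$, such that $B_{[s,t)}$ depends continuously on $(s,t)$ in
each $L^p$-norm ($p<\infty$) and
$$B_{[s,u)}=B_{[s,t)}+B_{[t,u)}\qquad (s<t<u).$$

3) A flow is \emph{order invariant} if
$$\ff(B_{I_{i(1)}}\cdots B_{I_{i(n)}})
=\ff(B_{J_{i(1)}}\cdots B_{J_{i(n)}})$$
for every map $\ii:[n]\to[r]$, whenever $I_1<\dots<I_r$ and
$J_1<\dots<J_r$ are in $\cI$ and each $J_j$ is a translate of $I_j$.
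In this case $B_0:=0$ and $B_t:=B_{[0,t)}$ ($t>0$) form an
\emph{order invariant quantum L\'evy process}.
\end{definition}

\begin{remarks}\label{rem:def}
1) In the definition of order invariance an interval may occur several
times in a product. The wording of \cite[Definition 4.6]{KS} mentions
only disjoint intervals, but repetitions are intended: they are used
there both in the proof and in the counterexample of Section 4.11.

2) By H\"older's inequality
$|\ff(x_1\cdots x_n)|\leq\|x_1\|_n\cdots\|x_n\|_n$ (see \cite{PX}),
each moment $\ff(B_{I_1}\cdots B_{I_n})$ is a continuous function of
the endpoints of the intervals.
\end{remarks}

\begin{notation}
1) Let $\cO(n)$ be the set of all surjections $\sigma:[n]\to[r]$ with
$1\leq r\leq n$, and put $|\sigma|:=r$. Giving a tuple
$\ii:[n]\to\NN$ is the same as giving its \emph{range} $A\subset\NN$
and its \emph{pattern} $\sigma\in\cO(n)$, subject to $\#A=|\sigma|$:
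namely, $i(l)$ is the $\sigma(l)$-th smallest element of $A$. Thus
patterns label the order equivalence classes of \cite{KS}.

2) For a flow and a mesh $h>0$ we put
$$b_i:=B_{[(i-1)h,ih)},\qquad
m_\ii(h):=\ff(b_{i(1)}\cdots b_{i(n)}).$$
A pattern is itself a tuple, and order invariance gives
\begin{equation}\label{eq:inv}
m_\ii(h)=m_\sigma(h)\qquad\text{if $\ii$ has pattern $\sigma$.}
\end{equation}
\end{notation}

\section{Moments of order invariant processes}

Throughout this section we fix an order invariant flow and $n\in\NN$.
We regard $\binom xk=x(x-1)\cdots(x-k+1)/k!$ as a polynomial in $x$.
It is divisible by $x$ for $k\geq1$.

\subsection{From integer to real times}
The following lemma is our only tool. It is proved in the way one
solves Cauchy's functional equation.

\begin{lemma}\label{lem:grid}
Let $f:(0,\infty)\to\CC$ be continuous. Assume that for each $h>0$
there is a polynomial $P_h$ with $f(Nh)=P_h(N)$ for all $N\in\NN$.
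Then $f(t)=P_1(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $M\in\NN$. The polynomials $P_{1/M}(Mx)$ and $P_1(x)$ both take
the value $f(x)$ at every $x\in\NN$, so they are equal. At $x=N/M$
this says $f(N/M)=P_1(N/M)$. Hence $f=P_1$ on the positive rationals
and, by continuity, on $(0,\infty)$.
\end{proof}

\begin{proposition}\label{prop:moments}
For all $t\geq0$ we have
$$\ff(B_t^n)=\sum_{\sigma\in\cO(n)}\binom t{|\sigma|}m_\sigma(1).$$
\end{proposition}

\begin{proof}
Expand $B_{Nh}^n=(b_1+\dots+b_N)^n$. There are $\binom N{|\sigma|}$
tuples $\ii:[n]\to[N]$ with pattern $\sigma$, one for each choice of
the range. So \eqref{eq:inv} gives
\begin{equation}\label{eq:grid}
\ff(B_{Nh}^n)=\sum_{\sigma\in\cO(n)}\binom N{|\sigma|}m_\sigma(h)
\qquad(N\in\NN,\ h>0).
\end{equation}
Now apply Lemma \ref{lem:grid} to $f(t)=\ff(B_t^n)$, which is
continuous by Remarks \ref{rem:def}. At $t=0$ both sides of the
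asserted formula vanish.
\end{proof}

In particular, $\ff(B_t^n)$ is a linear combination of
$t,t^2,\dots,t^n$. Since $|\sigma|$ takes each of the values
$1,\dots,n$, this means that formula \eqref{eq:main} below holds for
some constants $c(\sigma)$. The statement of \cite[Theorem 4.10]{KS}
is thereby proved.

\subsection{Identification of the constants}
The proof in \cite{KS} also provides a distinguished choice of the
constants, namely $c(\sigma)=\lim_N N^{|\sigma|}m_\sigma(1/N)$. To
recover this as well, we repeat our argument with $|\sigma|$ intervals
in place of one.

\begin{proposition}\label{prop:mixed}
For each $\sigma\in\cO(n)$ there is a polynomial $p_\sigma$ such that
$$m_\sigma(t)=t^{|\sigma|}p_\sigma(t)\qquad\text{for all $t>0$.}$$
\end{proposition}

\begin{proof}
Let $r=|\sigma|$, and cut $[rN]$ into consecutive blocks
$D_1,\dots,D_r$ of size $N$. By additivity, $m_\sigma(Nh)$ is the sum
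of $m_\ii(h)$ over all $\ii$ with $i(l)\in D_{\sigma(l)}$ for all $l$.
We group these terms by the range $A$ of $\ii$. As $\sigma$ is onto,
each $k_j:=\#(A\cap D_j)$ lies in $[n]$. A tuple with range $A$ and
pattern $\tau$, where $|\tau|=k_1+\dots+k_r$, occurs in the sum
exactly if
$$k_1+\dots+k_{\sigma(l)-1}<\tau(l)\leq k_1+\dots+k_{\sigma(l)}
\qquad\text{for all $l\in[n]$.}$$
This condition involves $A$ and $N$ only through
$\kk=(k_1,\dots,k_r)$. By \eqref{eq:inv}, the terms with range $A$
therefore add up to a number $a_\kk(h)$ which, for our fixed $\sigma$,
depends only on $\kk$ and $h$. (An empty sum is zero.) Counting the
sets $A$ with given $\kk$, we get
\begin{equation}\label{eq:blocks}
m_\sigma(Nh)=\sum_{\kk\in[n]^r}
\binom N{k_1}\cdots\binom N{k_r}a_\kk(h).
\end{equation}
Since $m_\sigma$ is continuous, Lemma \ref{lem:grid} yields
$m_\sigma(t)=\sum_\kk\binom t{k_1}\cdots\binom t{k_r}a_\kk(1)$, and
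each of the $r$ binomial factors is divisible by $t$.
\end{proof}

We can now state the result in its complete form. Besides Theorem 4.10
of \cite{KS} it contains their Proposition 4.8 and their Lemma 4.9,
the latter for real instead of rational times.

\begin{theorem}\label{thm:main}
Let $(B_t)_{t\geq0}$ be an order invariant quantum L\'evy process and
let $n\in\NN$. For each $\sigma\in\cO(n)$ there is a constant
$c(\sigma)$ with
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}N^{|\sigma|}m_\sigma(t/N)=c(\sigma)\,t^{|\sigma|}
\qquad(t>0),
\end{equation}
and these constants satisfy
\begin{equation}\label{eq:main}
\ff(B_t^n)=\sum_{\sigma\in\cO(n)}\frac1{|\sigma|!}\,
c(\sigma)\,t^{|\sigma|}\qquad(t\geq0).
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:mixed} we have
$N^{|\sigma|}m_\sigma(t/N)=t^{|\sigma|}p_\sigma(t/N)$, so
\eqref{eq:limit} holds with $c(\sigma):=p_\sigma(0)$. For $t>0$ we
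conclude as in \cite{KS}: put $h=t/N$ in \eqref{eq:grid} and let
$N\to\infty$. Since $N^{-r}\binom Nr\to1/r!$, this gives
\eqref{eq:main}. For $t=0$ both sides vanish.
\end{proof}

\begin{remarks}
1) The proofs use only additivity, the invariance \eqref{eq:inv}, and
the continuity of the moments. They remain valid for any linear
functional on any complex algebra, and any family $(B_I)_{I\in\cI}$
with these three properties.

2) The constant $c(\sigma)$ is the coefficient of $N^{|\sigma|}$ in
the polynomial $m_\sigma(N)$. This is the rule by which cumulants are
defined in \cite{HL}. So the small time limits of K\"ostler and
Speicher are the cumulants, in the sense of Hasebe and Lehner, of the
sequence of increments of length one.
\end{remarks}

\subsection{An example: the fourth moment}
Proposition \ref{prop:moments} computes moments without taking any
limit. As an illustration, let $n=4$, $h=1$ and $\ff(B_1)=0$, and put
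$$\beta:=\ff(B_1^2),\qquad \rho:=\ff(b_1b_2b_1b_2).$$
If $\sigma$ takes its smallest or its largest value only once, then
$m_\sigma(1)=0$ by traciality and independence. This leaves the
constant pattern and the six patterns which take each of the values
$1$ and $2$ twice. Two of these six alternate and have
$m_\sigma(1)=\rho$; the other four have $m_\sigma(1)=\beta^2$. Hence
$$\ff(B_t^4)=t\,\ff(B_1^4)+t(t-1)(2\beta^2+\rho).$$
For the centred classical Poisson process of rate one we have
$\beta=\rho=1$ and $\ff(B_1^4)=4$, and we find the familiar value
$t+3t^2$.

\end{document}
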